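\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Vbb}{\mathbb{V}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Computing Zigzag Vineyards Faster and in Subquadratic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A zigzag vineyard follows the barcode of a zigzag filtration through switches,
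expansions and contractions. For filtrations of length $m$, Dey and
Hou~\cite{DH24} perform a switch in $O(m)$ time and an expansion or contraction
in $O(m^2)$ time, using representatives that occupy $O(m^2)$ space. We lower all
three bounds at once. For arbitrary simplicial filtrations, a switch takes
$\Ot(m^{3/4})$ expected time, an expansion or contraction takes $\Ot(m^{7/4})$
expected time, and the data structure occupies $\Ot(m^{7/4})$ space. These bounds
are one end of a tradeoff, which also attains the earlier update times, up to
logarithmic factors, in $\Ot(m^{5/3})$ space. The algorithm is online, always
reports the exact barcode, and does not use fast matrix multiplication. It stores
only a short piece of each representative and recovers the rest from sparse
linear systems. We also prove that any algorithm which accesses the boundary
matrix only through products with vectors, as ours does for switches, needs
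nearly quadratic space to reach polylogarithmic time per transposition.
\end{abstract}

\section{Introduction}

When the data underlying a filtration changes, one would like to update its
barcode rather than compute it again. Cohen-Steiner, Edelsbrunner and
Morozov~\cite{CEM06} showed how to do this in $O(m)$ time when two consecutive
simplices of a non-zigzag filtration of length $m$ are transposed. The family of
barcodes produced by such updates is called a \emph{vineyard}. For zigzag
persistence~\cite{CdS10}, Dey and Hou~\cite{DH24} consider eight operations that
connect any two filtrations: four \emph{switches}, two \emph{expansions} and two
\emph{contractions}. They perform a switch in $O(m)$ time and each of the other
operations in $O(m^2)$ time. Dey, Hou and Morozov~\cite{DHM26} recently obtained
the same bounds while maintaining an $R=DV$ decomposition, from which zigzag
representatives can be extracted. Faster updates are known for graph
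filtrations~\cite{DHP23}. For general complexes, the methods
of~\cite{GL23,PP21} save work when simplices are removed or moved over long
distances, but do not lower the worst-case exponents.

These algorithms for general complexes store a few chains for each bar. A chain
may contain $\Theta(m)$ cells, so the space bound is $O(m^2)$, although the
filtration and its barcode have near-linear size. The same chains account for the
time bounds, since a switch adds one of them to another. We show that they need
not be stored, and that both time and space then drop by a polynomial factor.
For every parameter $B$ between $m^{1/2}$ and $m^{3/4}$, we obtain the bounds in
Table~\ref{tab:main}; the formal statement is Theorem~\ref{thm:main}. To our
knowledge, no earlier method achieves the update times of~\cite{CEM06,DH24} in
$O(m^{2-\varepsilon})$ space for general complexes, even for non-zigzag
filtrations. Our algorithm is randomized, but only its running time is random.
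It uses fast polynomial arithmetic and no fast matrix multiplication.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Forward/backward switch & Expansion/contraction & Space\\
\midrule
\cite{DH24,DHM26} & $O(m)$ & $O(m^2)$ & $O(m^2)$\\
This paper, any $B$ & $\Ot(m^3/B^3)$ & $\Ot(m^4/B^3)$ & $\Ot(mB)$\\
\quad $B=m^{3/4}$ & $\Ot(m^{3/4})$ & $\Ot(m^{7/4})$ & $\Ot(m^{7/4})$\\
\quad $B=m^{2/3}$ & $\Ot(m)$ & $\Ot(m^{2})$ & $\Ot(m^{5/3})$\\
\bottomrule
\end{tabular}
\caption{The earlier bounds are deterministic. Our time bounds hold in
expectation for each single operation, without amortization. Inward and outward
switches take $O(1)$ time in all rows.}
\label{tab:main}
\end{table}

Our starting point is that a transposition can be decided from the entries of a
representative that lie next to its pivots. We therefore cut the row order and
the column order of the boundary matrix into blocks of length $B$, and keep only
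the entries of each representative in the two blocks containing its pivots. A
transposition inside a block costs $O(B)$. A transposition across a cut needs
entries that were discarded. We recover them by solving a linear system, which is
sparse because the complex is simplicial. If the cuts are shifted at random, a
given transposition crosses one with probability $1/B$.

The difficulty is that the system to be solved depends on both a row cut and a
column cut. With $g\approx m/B$ cuts of each kind there are $g^2$ systems, and a
single crossing changes $g$ of them. We can afford neither to store that many
solvers nor to update them. We overcome this with two ideas. First, the
persistence pairing singles out one invertible sparse matrix that solves all $g$
systems belonging to a given cut. Second, these $g$ systems are nested, so two
vectors describe how all of them change at a crossing. Each cut keeps one solver,
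rebuilt from time to time, and a short log of \emph{its own} crossings. To solve
the system of two cuts, we start from whichever of their solvers was built more
recently and replay both logs. In this way a crossing does no work at any other
cut. Expansions and contractions, including the outward ones that change the
adjacency of cells, then reduce to transpositions and one further operation that
leaves the pairing unchanged.

The solver for a fixed sparse matrix is due to Eberly, Giesbrecht, Giorgi,
Storjohann and Villard~\cite{EGGSV07}, and belongs to the line of black-box
methods begun by Wiedemann~\cite{Wie86}. Such methods were applied to the barcode
of a fixed filtration by Chen and Kerber~\cite{CK13}; see also~\cite{CK22}.
Logging low-rank changes between rebuilds is a familiar device for a single
system~\cite{DOH54,San04}. Our contribution is the way in which a whole grid of
possibly singular systems shares its solvers and logs, and the use of this grid
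to maintain a barcode.

\section{Preliminaries}

Homology and matrices are taken over $\Zbb_2$. A \emph{zigzag filtration} is a
sequence of simplicial complexes
\[
\Fcal:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots
\leftrightarrow K_\ell=\varnothing
\]
in which every arrow adds or deletes one simplex. Its homology decomposes into
interval modules, whose intervals form the \emph{barcode}~\cite{CdS10}. An
interval $[b,d]$ is \emph{delimited} by the arrows $K_{b-1}\leftrightarrow K_b$
and $K_d\leftrightarrow K_{d+1}$, and every arrow delimits exactly one interval.
The dimension of the interval is $p$ if its left arrow adds a $p$-simplex, and
$p-1$ if that arrow deletes a $p$-simplex. To \emph{maintain the barcode} means
to store with each arrow its index and a pointer to its partner.

Let $D$ be any matrix with ordered rows and columns, and let $r(i,j)$ be the rank
of its submatrix with rows $\ge i$ and columns $\le j$. Row $i$ is \emph{paired}
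with column $j$ if
\begin{equation}\label{eq:pairing}
r(i,j)-r(i+1,j)-r(i,j-1)+r(i+1,j-1)=1 .
\end{equation}
Equivalently, $i$ is the position of the last nonzero entry of column $j$ after
the usual left-to-right reduction. For a boundary matrix these are the
persistence pairs~\cite{CEM06}.

Throughout, $m\ge16$ is an upper bound on the length $\ell$, and $\Ot$ hides
factors polylogarithmic in $m$. We use a RAM with words of $O(\log m)$ bits. We
fix an integer $B$ with $m^{1/2}\le B\le m^{3/4}$ and put
\[
N=2m,\qquad s=\lceil B^2/N\rceil,\qquad T=N^3/B^2 .
\]
These parameters satisfy
\begin{equation}\label{eq:param}
s=O(\sqrt N),\qquad N^2/s\le T,\qquad N\le Ns=O(B^2),\qquad B^2\le T .
\end{equation}

\subsection{Update operations}

The eight operations of~\cite{DH24} act on consecutive arrows. Each is allowed
only if the result is again a zigzag filtration.
\begin{itemize}
\item A \emph{forward switch} exchanges two additions, and a \emph{backward
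switch} exchanges two deletions.
\item An \emph{outward switch} turns ``add $\sigma$, delete $\tau$'' into
``delete $\tau$, add $\sigma$'', where $\sigma\ne\tau$. An \emph{inward switch}
is its inverse.
\item An \emph{inward expansion} inserts ``add $\sigma$, delete $\sigma$''. An
\emph{inward contraction} is its inverse.
\item An \emph{outward expansion} inserts ``delete $\sigma$, add $\sigma$''. An
\emph{outward contraction} is its inverse.
\end{itemize}
Operations arrive online. Expected times refer to a sequence of operations that
is independent of the algorithm's random choices. This includes sequences chosen
adaptively from the reported barcodes, because a barcode is determined by its
filtration.

\section{Conversion and easier updates}

We first express the eight operations as changes to two ordered bases of one
vector space. We then say what is stored for each bar, and carry out the updates
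for which this information suffices.

\subsection{Conversion to a sparse matrix}

We use the conversion of {\sc FastZigzag}~\cite{DH22}. Match each addition of a
simplex in $\Fcal$ with the next deletion of that simplex, and regard this
occurrence as a separate \emph{cell}. The boundary of a cell consists of the
occurrences of its facets that are present when it is added. Form a non-zigzag
filtration by listing a new vertex $\omega$, then the cells in order of addition,
and then their cones with apex $\omega$ in reverse order of deletion. The cone
$\omega\sigma$ has boundary $\sigma+\omega\,\partial\sigma$, or $\sigma+\omega$
if $\sigma$ is a vertex. Associate each cell with its addition and its cone with
its deletion.

Let $D$ be the boundary matrix of this filtration without the row and column of
$\omega$. This vertex comes first and is unpaired, so its removal changes no
pair. The rows and the columns of $D$ are now indexed by the arrows of $\Fcal$.

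\begin{theorem}[\cite{DH22}]\label{thm:fzz}
Two arrows delimit an interval of the barcode of $\Fcal$ if and only if, in some
order, they index a row and a column that are paired in $D$.
\end{theorem}

We pad $D$ to size $m\times m$ with \emph{spare} indices, placed last, whose rows
and columns are zero. A \emph{transposition} exchanges two adjacent rows or two
adjacent columns. A \emph{row replacement} changes the entries of one row.

\begin{proposition}\label{prop:ops}
The matrix $D$ has $O(m\log m)$ nonzero entries. An inward or outward switch
leaves it unchanged. A forward or backward switch amounts to two transpositions.
An expansion or contraction amounts to $O(\log m)$ row replacements and $O(m)$
transpositions. These can be listed in $\Ot(m)$ time, and all intermediate
matrices have $O(m\log m)$ nonzero entries.
\end{proposition}

\begin{proof}
A $p$-simplex has $2^{p+1}-1$ faces, all of which are added in $\Fcal$. Hence
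$p=O(\log m)$, and every column has $O(\log m)$ nonzero entries.

A switch never exchanges two arrows of the same simplex, so it preserves the
cells. The lifetime of a cell lies inside that of each of its facets. A switch
that destroyed this containment would not produce a filtration, so boundaries are
preserved too. Only the order of the additions or the order of the deletions can
change, and the claims on switches follow.

Consider an expansion with a $p$-simplex $\sigma$. An inward expansion creates
one cell, which has no cofaces in $\Fcal$, and its cone. They receive two spare
indices. The rows that change are those of the new cell, of its facets, and of
the cones of its facets.

An outward expansion splits an occurrence $\sigma_0$ into an earlier one
$\sigma_1$ and a later one $\sigma_2$. Both have the boundary of $\sigma_0$,
whose facets are present throughout its lifetime. Give $\sigma_1$ and
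$\omega\sigma_1$ the indices of $\sigma_0$ and $\omega\sigma_0$, and give spare
indices to $\sigma_2$ and $\omega\sigma_2$. The two new columns change the rows
of $\sigma_2$, of its facets, and of the cones of its facets. In addition, cells
added after the inserted arrows now have $\sigma_2$ in place of $\sigma_0$ in
their boundaries, and similarly for their cones. This may affect many columns,
but only in the rows of $\sigma_1$, $\sigma_2$, $\omega\sigma_1$ and
$\omega\sigma_2$.

In both cases at most $2p+6$ rows change, and at most three indices must be moved
to new positions. A contraction reverses these steps. We find them by
constructing the new sparse matrix and comparing it with the old one. Every row
of an intermediate matrix is a row of one of these two matrices, which gives the
last claim.
\end{proof}

\subsection{Representatives and their traces}\label{sec:rep}

It is convenient to treat rows and columns symmetrically. Let $\Vbb=\Zbb_2^N$,
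and let $x=(x_1,\dots,x_N)$ and $z=(z_1,\dots,z_N)$ be two ordered bases of the
space of linear functionals on $\Vbb$. For $v\ne0$, let $\low_x(v)$ be the
largest $i$ with $x_i(v)\ne0$, and define $\low_z(v)$ likewise. Put
\[
F_i=\{v: x_k(v)=0\text{ for all }k>i\},\qquad
G_j=\{v: z_k(v)=0\text{ for all }k>j\}.
\]
Column reduction, applied to the $z$-coordinates of the basis dual to $x$, gives
a basis $v_1,\dots,v_N$ of $\Vbb$ such that $\low_x(v_i)=i$ and
$\pi(i):=\low_z(v_i)$ is a permutation. On each side, the low of a sum of these
vectors is the largest low of a summand. Therefore
\begin{equation}\label{eq:span}
F_i\cap G_j=\spn\{v_k: k\le i,\ \pi(k)\le j\}.
\end{equation}
Taking dimensions shows that $\pi$ depends only on $x$ and $z$. It is the
permutation of the Bruhat decomposition; see, e.g., \cite{DPS17}.

\begin{definition}
A \emph{representative} of $i$ is any vector $v$ with $\low_x(v)=i$ and
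$\low_z(v)=\pi(i)$.
\end{definition}

Any choice of one representative for each $i$ is a basis
satisfying~\eqref{eq:span}. Thus representatives can be chosen independently of
each other.

To encode $D$, write a vector of $\Vbb$ as $(\xi,\zeta)$, with $\xi$ indexed by
the columns and $\zeta$ by the rows. Let $x$ list the coordinates of $\xi$ in
column order, followed by those of $\zeta$ in a fixed order. Let $z$ list the
coordinates of $\xi$ in a fixed order, followed by those of $D\xi+\zeta$ in row
order. Both lists are bases, whatever the rank of $D$.

\begin{proposition}\label{prop:encode}
Row $i$ is paired with column $j$ in $D$ if and only if $\pi(j)=m+i$. In that
case, every representative of $j$ has the form $(\xi,0)$, where the last nonzero
entries of $\xi$ and $D\xi$ are at positions $j$ and $i$ respectively.
\end{proposition}

\begin{proof}
For $0\le i,j\le m$, the space $F_j\cap G_{m+i}$ consists of the vectors
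$(\xi,0)$ with $\xi$ supported on the first $j$ columns and $D\xi$ supported on
the first $i$ rows. Its dimension is $j-r(i+1,j)$. By~\eqref{eq:span}, the mixed
second difference of this dimension in $i$ and $j$ is $1$ if $\pi(j)=m+i$, and
$0$ otherwise. This difference is the left side of~\eqref{eq:pairing}. The second
claim follows from the definition of the lows.
\end{proof}

We maintain $\pi$ under two operations. A \emph{swap} exchanges two adjacent
functionals of $x$ or of $z$. A \emph{shear} adds to $z_1$ a given linear
combination of $z_2,\dots,z_N$. A transposition in $D$ is one swap. To replace a
row of $D$, we swap its functional to the front of $z$, shear it by the
appropriate coordinates of $\xi$, and swap it back. By
Proposition~\ref{prop:ops}, the $2N$ functionals always have $\Ot(N)$ nonzero
coefficients in total.

\paragraph{Cuts and blocks.}
Choose $a_1$ uniformly at random from $\{1,\dots,B\}$. Put $a_0=0$, and let
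$a_1<\dots<a_g$ be the numbers $a_1,a_1+B,a_1+2B,\dots$ that are less than $N$.
These $g+1=O(N/B)$ numbers are the \emph{cuts} of $x$. With $a_{g+1}=N$,
\emph{block} $I$ consists of the positions $a_I<i\le a_{I+1}$. Choose cuts
$b_0,\dots,b_g$ for $z$ at the same positions. Define
\[
X_I=\{x_i:i>a_I\},\qquad Z_J=\{z_j:j>b_J\},\qquad
\Sigma(I,J)=X_I\sqcup Z_J .
\]
Then $X_0\supseteq X_1\supseteq\cdots$ and $Z_0\supseteq Z_1\supseteq\cdots$.
During an update, one cut may be displaced temporarily by one position. All
definitions refer to the current cuts.

\begin{definition}
Suppose that $i$ lies in block $I$ of $x$ and that $\pi(i)$ lies in block $J$ of
$z$. The \emph{trace} of a representative $v$ of $i$ is the list of values of the
functionals in $\Sigma(I,J)$ on $v$.
\end{definition}

Only values within these two blocks can be nonzero. We therefore store a trace as
two arrays of length $O(B)$, its \emph{$x$-part} and its \emph{$z$-part}. Since
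$\Sigma(I,J)$ contains all $x_k$ with $k\ge i$ and all $z_k$ with $k\ge\pi(i)$,
we have:

\begin{observation}\label{obs:trace}
Any vector that agrees with $v$ on $\Sigma(I,J)$ is also a representative of $i$,
with the same trace.
\end{observation}

Our invariant is that we store $\pi$, its inverse, and for each $i$ the trace of
some representative $v_i$. This takes $O(NB)$ space. The vectors $v_i$ themselves
are not stored.

\subsection{Using traces for easier updates}

\begin{proposition}\label{prop:easy}
The invariant can be restored in $O(B)$ time after a swap inside a block, and
such a swap changes no set $X_I$ or $Z_J$. It can be restored in $O(B^2)$ time
after a shear, which changes only $Z_0$.
\end{proposition}

\begin{proof}
For a swap we use the rule of~\cite{CEM06}. By symmetry, suppose that $f=x_i$ and
$x_{i+1}$ are exchanged. Only the lows of $v_i$ and $v_{i+1}$ on the $x$ side can
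change. The value $f(v_{i+1})$ is part of a stored trace. If it is $0$, the two
vectors exchange their values of $\low_x$. If it is $1$, both now have
$\low_x=i+1$, while their sum has $\low_x=i$. We then replace the vector with the
larger $\low_z$ by the sum, which preserves its $\low_z$. In either case the lows
are again distinct on both sides, so they give the new $\pi$.

The $x$-part of the sum is the sum of the $x$-parts. If $\pi(i)$ and $\pi(i+1)$
lie in the same block, the same holds for the $z$-parts. Otherwise the vector
with the smaller $\low_z$ vanishes on the later block, and the $z$-part of the
replaced vector stays as it is. Finally, we exchange two entries in each of the
$O(B)$ $x$-parts belonging to the block.

A shear changes none of the spaces $G_j$, so it preserves $\pi$ and all
representatives. The functional $z_1$ belongs only to $Z_0$. It occurs in the
$O(B)$ traces for which $\pi(i)$ lies in block $0$. Each of these traces gives
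all $z$-values of its vector, of which $O(B)$ are nonzero. The new value of $z_1$
is thus found in $O(B)$ time per trace.
\end{proof}

\section{Linear systems at the cuts}\label{sec:grid}

To move a cut, we need to solve systems whose equations are the functionals in
$\Sigma(I,J)$. These equations may be dependent, and the solution need not be
unique. We give each of the $2N$ functionals a permanent label, and identify a
set $\Sigma$ of functionals with the evaluation map from $\Vbb$ to vectors
indexed by their labels.

\begin{definition}
A \emph{generalized inverse} of $\Sigma$ is a linear map $\Gamma$ with
$\Sigma\Gamma\Sigma=\Sigma$. To \emph{apply} $\Gamma$ means to compute either
$\Gamma\beta$ for a given vector $\beta$, or $\varphi\Gamma$ for a given
functional $\varphi$ on $\Vbb$.
\end{definition}

If $\Sigma v=\beta$ has a solution, then $\Gamma\beta$ is one. If $f$ is in the
span of $\Sigma$, then $y=f\Gamma$ satisfies $f=y\Sigma$.

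The sets $X_I$ and $Z_J$ change only through \emph{visits}. A visit to a cut
removes one functional from the set of that cut and then inserts one. The two
families of sets remain nested throughout. When the visit ends, all cuts are in
their original positions and the new $\pi$ is known. A shear is a visit to $b_0$.
In Section~\ref{sec:switch}, a swap across a cut will be a visit to that cut.

\paragraph{Key ideas for the computation.}
We first show that one invertible matrix serves all the systems of a cut.

\begin{proposition}\label{prop:snapshot}
Fix $I$, and let $M$ consist of $X_I$ and the functionals $z_{\pi(i)}$ with
$i\le a_I$. Then $M$ is invertible. For every $J$, a generalized inverse of
$\Sigma(I,J)$ is given by $\beta\mapsto M^{-1}\beta'$, where $\beta'$ agrees with
$\beta$ on $M\cap\Sigma(I,J)$ and is zero on the rest of $M$. The symmetric
statement holds for a cut of $z$.
\end{proposition}

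\begin{proof}
Let $v\ne0$ be annihilated by $X_I$. It is a sum of representatives $v_i$ with
$i\le a_I$. Hence $j=\low_z(v)$ equals $\pi(i)$ for one of them, so $z_j\in M$
and $z_j(v)\ne0$. The $N$ functionals of $M$ therefore have trivial common
kernel. If $v$ is also annihilated by $M\cap Z_J$, then $j\le b_J$, so $v$ is
annihilated by all of $Z_J$. Consequently, two vectors that agree on
$M\cap\Sigma(I,J)$ agree on $\Sigma(I,J)$. For $\beta=\Sigma(I,J)u$, apply this
to $u$ and $M^{-1}\beta'$.
\end{proof}

The matrix $M$ is sparse, so its inverse has a compact form. The following is a
consequence of~\cite{EGGSV07}. We derive it, with its space bound, in
Appendix~\ref{app:solver}.

\begin{proposition}\label{prop:solver}
Let $M$ be an invertible $N\times N$ matrix with $\Ot(N)$ nonzero entries, and
let $1\le s=O(\sqrt N)$. In $\Ot(N^2)$ expected time and $\Ot(Ns)$ space, one can
build a structure that multiplies any vector by $M^{-1}$ or by its transpose,
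without error, in $\Ot(N^2/s)$ time.
\end{proposition}

Next we describe the effect of inserting or removing one equation. Let
$\Sigma^+=\Sigma\sqcup\{f\}$. A \emph{certificate} for $(\Sigma,f)$ is either a
\emph{relation}, which is a row vector $y$ with $f=y\Sigma$, or a
\emph{separator}, which is a vector $w$ with $\Sigma w=0$ and $f(w)=1$. Exactly
one of the two kinds exists.

\begin{proposition}\label{prop:cert}
Suppose that a generalized inverse of one of $\Sigma$ and $\Sigma^+$ is given.
\begin{enumerate}
\item A certificate can be found with $O(1)$ applications of it and $\Ot(N)$
additional time.
\item Given $f$ and any certificate, a generalized inverse of the other system
can be applied with one application of the given one and $O(N)$ additional time.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $\Gamma$ and $\Gamma^+$ for generalized inverses of $\Sigma$ and
$\Sigma^+$.

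(1) Given $\Gamma$, compute $y=f\Gamma$ and $\rho=f+y\Sigma$. If $\rho=0$, then
$y$ is a relation. Otherwise choose a unit vector $e$ with $\rho(e)=1$, and let
$w=e+\Gamma\Sigma e$. Then $\Sigma w=0$ and $f(w)=\rho(e)=1$.

Given $\Gamma^+$, let $e=(0,1)$ be the unit vector at the label of $f$. Consider
$E=\Id+\Sigma^+\Gamma^+$, which satisfies $E\Sigma^+=0$. If $Ee=0$, then
$\Gamma^+e$ is a separator. Otherwise choose a nonzero coordinate of $Ee$ and
compute the corresponding row of $E$. This row has the form $(y,1)$, so
$y\Sigma+f=0$.

(2) With a relation $y$, use the appropriate one of
\[
\Gamma^+(\beta,t)=\Gamma\beta,\qquad \Gamma\beta=\Gamma^+(\beta,y\beta).
\]
Both are generalized inverses because $\Sigma v$ determines $f(v)=y\Sigma v$.
With a separator $w$, use
\[
\Gamma^+(\beta,t)=\Gamma\beta+\bigl(t+f(\Gamma\beta)\bigr)w,\qquad
\Gamma\beta=\Gamma^+(\beta,0).
\]
The first formula corrects the value of $f$ without changing the values of
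$\Sigma$. The second is valid because $(\Sigma v,0)=\Sigma^+(v+f(v)w)$ lies in
the image of $\Sigma^+$.

Each formula composes the given map with linear maps that take $O(N)$ time, as do
their transposes. The claimed cost therefore holds for both kinds of application.
\end{proof}

\paragraph{Algorithm.}
Each cut stores a \emph{snapshot}. It consists of the matrix $M$ of
Proposition~\ref{prop:snapshot} as it was at some past moment, its solver from
Proposition~\ref{prop:solver}, and the time of that moment. The cut also stores a
\emph{log}, with one record for each removal from or insertion into its own set
since the snapshot. We describe a cut $a_I$ of $x$; the cuts of $z$ are treated
symmetrically.

\begin{enumerate}
\item \emph{Recording a change.} Suppose that $f$ is about to leave or enter
$X_I$, and let $X=X_I\setminus\{f\}$. Since the sets $Z_J$ decrease with $J$,
there is a threshold $J^*\in\{0,\dots,g+1\}$ such that $f$ is in the span of
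$X\sqcup Z_J$ exactly when $J<J^*$. Find $J^*$ by binary search, using
Proposition~\ref{prop:cert}(1) and Step~2 on the systems before the change. The
record contains the time, the direction of the change, a copy of $f$ with its
label, the threshold, and
\begin{itemize}
\item a relation for $(X\sqcup Z_{J^*-1},f)$, if $J^*>0$;
\item a separator for $(X\sqcup Z_{J^*},f)$, if $J^*\le g$.
\end{itemize}
The relation, extended by zeros, is valid for every $J<J^*$. The separator is
valid for every $J\ge J^*$. Thus a record of size $O(N)$ certifies this change
for all the systems $\Sigma(I,J)$, as they stand at the time of the change.

\item \emph{Applying a generalized inverse of $\Sigma(I,J)$.} Take the more
recent of the snapshots at $a_I$ and $b_J$. It gives a generalized inverse of
$\Sigma(I,J)$ as it was at that time. Merge the later records of the two logs in
time order, and use Proposition~\ref{prop:cert}(2) for each of them.

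\item \emph{Rebuilding.} Each cut has a counter modulo $s$, whose initial value
is chosen uniformly and independently. At the end of a visit to the cut,
increment its counter. If it becomes zero, take a new snapshot at this cut and
empty its log.
\end{enumerate}

We obtain:

\begin{theorem}\label{thm:grid}
The structure above uses $\Ot(NB)$ space. At any time, also during a visit, it
can apply a generalized inverse of any $\Sigma(I,J)$ in $\Ot(T)$ time. In any
fixed sequence of visits, each visit is processed in $\Ot(T)$ expected time.
\end{theorem}

\begin{proof}
We prove correctness by induction on the number of changes. The system
$\Sigma(I,J)$ changes only at visits to $a_I$ or $b_J$. The log of each of these
cuts is complete since that cut's own snapshot, and hence since the more recent
of the two snapshots. So Step~2 replays every change of $\Sigma(I,J)$ since the
snapshot it uses, in the right order. Each certificate was computed for the very
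system to which Step~2 applies it. Propositions~\ref{prop:snapshot}
and~\ref{prop:cert} now show that the result is a generalized inverse of the
current system. It follows that the next record is computed correctly as well.

A log has at most $2s$ records. By~\eqref{eq:param}, Step~2 takes
$\Ot(N^2/s)+O(Ns)=\Ot(T)$ time. Step~1 calls it $O(\log N)$ times. A given visit
causes a rebuild with probability $1/s$, which contributes $\Ot(N^2/s)=\Ot(T)$ to
its expected cost. Finally, each of the $O(N/B)$ cuts uses $\Ot(Ns)=\Ot(B^2)$
space.
\end{proof}

By Observation~\ref{obs:trace}, we can now recover a full representative of any
$i$ in $\Ot(T)$ time: apply the generalized inverse of its system to its trace.

\section{Forward and backward switches}\label{sec:switch}

It remains to perform a swap across a cut. By symmetry, suppose that $x_i$ and
$x_{i+1}$ are exchanged, where $i=a_I$ and $I\ge1$.

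\paragraph{Key ideas for the computation.}
We raise the cut to $i+1$, swap inside block $I-1$, and lower the cut again.
Moving a cut does not change $\pi$, but it changes which values belong to a
trace. Raising the cut requires many new values of one representative. Lowering
it requires one new value of many representatives. Each of these tasks needs only
one application of a generalized inverse.

\paragraph{Step I: Raising the cut.}
Position $i+1$ passes from block $I$ to block $I-1$. Recover a full
representative of $i+1$, evaluate it on the enlarged block $I-1$, and store its
new trace. The other representatives of block $I-1$ vanish on $x_{i+1}$, so we
append a zero to their $x$-parts. Those remaining in block $I$ drop the entry of
$x_{i+1}$. Record the removal of $x_{i+1}$ from $X_I$.

\paragraph{Step II: Swapping.}
Both positions now lie in block $I-1$, and we use Proposition~\ref{prop:easy}.

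\paragraph{Step III: Lowering the cut.}
In this step, $x$, $\pi$ and the $v_k$ refer to the state after the swap, and
$X_I$ refers to the raised cut. Let $f=x_{i+1}$, and let $J$ be the block of
$\pi(i+1)$. The trace of each $v_k$ with $k$ in block $I$ must be extended by a
value of $f$.

\begin{proposition}\label{prop:lower}
The functional $f$ lies in the span of $\Sigma(I,J)$.
\end{proposition}

\begin{proof}
The kernel of $\Sigma(I,J)$ is $F_{i+1}\cap G_{b_J}$. By~\eqref{eq:span}, it is
spanned by the $v_k$ with $k\le i+1$ and $\pi(k)\le b_J$. Since $\pi(i+1)>b_J$,
all of these have $k\le i$. So $f$ vanishes on the kernel.
\end{proof}

Compute $y$ with $f=y\,\Sigma(I,J)$ using Theorem~\ref{thm:grid}. For each $k$ in
block $I$, let $J'$ be the block of $\pi(k)$. There are two cases.
\begin{itemize}
\item $J'\le J$: Here $\Sigma(I,J)\subseteq\Sigma(I,J')$, so the trace of $v_k$
contains the vector $\Sigma(I,J)v_k$. It has $O(B)$ nonzero entries, and we
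compute $f(v_k)=y\,\Sigma(I,J)v_k$ in $O(B)$ time.
\item $J'>J$: The vector $v_{i+1}$ vanishes on $\Sigma(I,J')$, and
$f(v_{i+1})=1$. By Observation~\ref{obs:trace}, $v_k+f(v_k)v_{i+1}$ is a
representative of $k$ with the same trace, and $f$ vanishes on it. We therefore
store the value $0$. We never need to know $f(v_k)$.
\end{itemize}
The vector $v_{i+1}$ joins block $I$ with $x$-part $(1,0,\dots,0)$ and with its
$z$-part unchanged. The vectors remaining in block $I-1$ drop the entry of $f$.
Record the insertion of $f$ into $X_I$. This restores the invariant and ends the
visit.

\begin{theorem}\label{thm:swap}
A swap takes $\Ot(m^3/B^3)$ expected time. Hence the zigzag barcode can be
updated within this bound over a forward or backward switch.
\end{theorem}

\begin{proof}
A swap inside a block costs $O(B)$. Steps I--III use two applications of a
generalized inverse, one visit, and $O(B^2)$ time to rewrite the traces of two
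blocks. The sequence of swaps and shears does not depend on the random choices.
Once $a_1$ is fixed, so is the sequence of visits. By Theorem~\ref{thm:grid}
and~\eqref{eq:param}, a swap across a cut then takes $\Ot(T)$ expected time. Each
of the positions $1,\dots,N-1$ is a cut with probability $1/B$. The expected cost
of a swap is therefore $O(B)+\Ot(T/B)=\Ot(m^3/B^3)$.

A forward or backward switch consists of two swaps. Each changes at most two
values of $\pi$, and the corresponding pointers between arrows are updated using
Proposition~\ref{prop:encode} and Theorem~\ref{thm:fzz}.
\end{proof}

\section{Expansions and contractions}

All four operations are handled in the same way. By Proposition~\ref{prop:ops}
and Section~\ref{sec:rep}, each consists of $O(m\log m)$ swaps and $O(\log m)$
shears. The intermediate pairs of bases need not come from a filtration, but the
algorithms for swaps and shears do not assume that they do. By
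Proposition~\ref{prop:easy} and Theorem~\ref{thm:grid}, a shear takes $\Ot(T)$
expected time. The total is $\Ot(m^4/B^3)$. This also covers renumbering the
arrows and reading the new barcode from $\pi$.

\paragraph{Initialization.}
Start with the zero matrix, its rows and columns already in the desired order.
Then $z$ is a reordering of $x$, and the unit vectors are representatives. Write
down their traces and take a snapshot at every cut, in $\Ot(NB+N^3/B)$ expected
time. Then install the rows of $D$ by at most $m$ row replacements. This takes
$\Ot(m^5/B^3)$ expected time and stays within the space bound.

\medskip
Together with Theorem~\ref{thm:swap} and the fact that inward and outward
switches change only the indices of two arrows, this proves our main result.

\begin{theorem}\label{thm:main}
Let $B$ be an integer with $m^{1/2}\le B\le m^{3/4}$. There is a randomized data
structure that maintains, without error and in $\Ot(mB)$ space, the barcode of a
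simplicial zigzag filtration of length at most $m$. It performs
\begin{itemize}
\item an inward or outward switch in $O(1)$ time;
\item a forward or backward switch in $\Ot(m^3/B^3)$ expected time;
\item an inward or outward expansion or contraction in $\Ot(m^4/B^3)$ expected
time.
\end{itemize}
It is initialized in $\Ot(m^5/B^3)$ expected time and in the same space. In
particular, $B=\lfloor m^{3/4}\rfloor$ gives $\Ot(m^{3/4})$ expected time per
switch, $\Ot(m^{7/4})$ expected time per expansion or contraction, and
$\Ot(m^{7/4})$ space.
\end{theorem}

\begin{remark}
Representatives remain available on demand. For any bar, we can recover the chain
$\xi$ of Proposition~\ref{prop:encode} in $\Ot(m^3/B^2)$ time, which is
$\Ot(m^{3/2})$ for $B=\lfloor m^{3/4}\rfloor$. Keep only the cells of $\xi$ that
have the dimension of its last cell. Then $\xi$ and $D\xi$ are the columns of $V$
and $R$ for this bar in a reduced decomposition $R=DV$ of the converted
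filtration.
\end{remark}

\begin{remark}
If no bound $m$ is known in advance, we initialize again whenever the length has
doubled or halved. Amortized over the intervening expansions and contractions,
this does not change their cost. The algorithm also applies directly to the
boundary matrix of a non-zigzag simplicial filtration. There, in $\Ot(m^{7/4})$
space, it performs the transposition of~\cite{CEM06} in $\Ot(m^{3/4})$ expected
time, and inserts or removes a simplex without cofaces in $\Ot(m^{7/4})$ expected
time.
\end{remark}

\section{A lower bound for black-box updates}

Under transpositions, our structure needs the matrix $D$ only to form products
$Dv$ and $D^\tr v$. Call an algorithm with this property \emph{black-box}. We
show that such an algorithm cannot make both time and space optimal. The proof
guesses the preprocessed memory, a standard method for lower bounds with advice
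(compare~\cite{Yao90}).

\begin{theorem}\label{thm:lower}
Suppose that an algorithm maintains, without error, the pairing of any
$m\times m$ matrix $D$ under transpositions. Suppose that it keeps $\mu$ bits
after arbitrary preprocessing, and afterwards accesses $D$ only through an
expected number of at most $q$ products with $D$ or $D^\tr$ per transposition.
Then $(\mu+m)(1+qm)=\Omega(m^2)$.
\end{theorem}

\begin{proof}
Let $n=\lfloor m/3\rfloor$. For an $n\times n$ matrix $A$, let
\[
D=\begin{pmatrix}\Id&P&0\\ A&0&\Id\end{pmatrix},
\]
padded with zeros, where $P$ has columns $e_n,\dots,e_1$. Suppose that $A$ is
invertible, and let $w_j=A^{-1}e_j$. Move column $j$ of the third group to the
position just after the first group, and then back. This takes at most $4n$
transpositions. Reduction by the first group turns this column into $(w_j,0)$.
When it is preceded by exactly the columns $e_n,\dots,e_{k+1}$ of the second
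group, it is paired with row $k$ if and only if entry $k$ of $w_j$ is $1$. So the
reported pairings reveal $w_j$.

Let $t=\lfloor n/(8(8nq+1))\rfloor$. If $t=0$, then $1+qm=\Omega(m)$ and we are
done. Otherwise take $A$ uniformly at random, so that it is invertible with
probability more than $1/4$. Consider the following procedure, which uses no
preprocessing. It guesses the $\mu$ bits, performs the moves above for
$j=1,\dots,t$, and asks for the products of $A$ with the $t$ vectors obtained. It
stops rather than exceed $n/8$ products. Each product with $D$ or $D^\tr$ costs
one product with $A$ or $A^\tr$. Say that the procedure \emph{succeeds} if its
answers of the form $Av$ span a space containing $L=\spn\{e_1,\dots,e_t\}$. Since
$t(8nq+1)\le n/8$, Markov's inequality shows that it succeeds with probability at
least $2^{-\mu-3}$.

For an upper bound, consider the queries $Av$ with $v$ outside the span of the
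earlier such query vectors; the other queries $Av$ add nothing to the span of the
answers. Call one \emph{lucky} if its answer lies in the span of $L$ and the
earlier answers $Av'$. The span of $L$ and all these answers has dimension $t$
plus the number of unlucky queries. On success, this dimension is at most the
number of queries. So success requires at least $t$ lucky queries.

Given the history, a new answer $Av$ is uniform on an affine space of dimension
at least $7n/8$, since only the earlier products with $A^\tr$ constrain it. The
lucky answers form a space of dimension at most $t+n/8\le n/4$. A query is
therefore lucky with conditional probability at most $2^{-5n/8}$. A union bound
over the sets of $t$ queries bounds the probability of success by
$2^{n/8-5nt/8}\le2^{-nt/2}$. Hence $\mu+3\ge nt/2=\Omega(m^2/(1+qm))$.
\end{proof}

If each product is charged the $\Omega(m)$ time needed to write its result,
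polylogarithmic time per transposition thus requires
$m^2/\operatorname{polylog}m$ space. The matrices in the proof are dense. The
theorem therefore limits algorithms that use sparsity only to multiply by
vectors, and it is not a lower bound for all algorithms on simplicial
filtrations.

\section{Conclusion}

We have lowered the time bounds and the space bound for zigzag vineyards
simultaneously, each by a factor of $m^{1/4}$ up to logarithms. We do not know
that the new exponents are optimal, and three questions remain. (i)~The product
of our space and our switch time is $\Ot(m^{5/2})$ at best, whereas
Theorem~\ref{thm:lower} gives $\Omega(m^2)$. Can one achieve $\Ot(m^{1/2})$ time
per switch in $\Ot(m^{3/2})$ space, or $\Ot(m)$ time in near-linear space?
(ii)~Can expansions and contractions be performed in near-linear time, with any
amount of space? If an empty filtration can also be set up quickly, this would
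give a near-quadratic algorithm for the barcode of a fixed filtration.
(iii)~Can our bounds be made deterministic and worst-case? Besides the cuts and
the counters, this would require derandomizing the sparse solver.

\appendix

\section{Details of the solver in Section~\ref{sec:grid}}\label{app:solver}

We derive Proposition~\ref{prop:solver} from published results. Pad $M$ with an
identity block so that $s$ divides $N$, and let $d=N/s$. We compute in an
extension $\Fbb$ of $\Zbb_2$ with $\Theta(N^3)$ elements, in which an operation
takes polylogarithmic time. We use three facts.

\begin{enumerate}
\item[(a)] \cite[Theorem~2]{KS91} Let $A$ be invertible, and let $U$ and $L$ be
random unit upper and lower triangular Toeplitz matrices. With probability at
least $1-N(N+1)/|\Fbb|$, all leading principal minors of $UAL$ are nonzero.

\item[(b)] \cite[Theorem~2.1 and Corollary~2.2]{EGGSV07} Suppose that all leading
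principal minors of $A$ are nonzero. Let $u$ be the $N\times s$ matrix formed by
stacking $d$ identity matrices. Let $\Delta$ be diagonal with $d$ indeterminates,
each repeated $s$ times consecutively, and let $C=\Delta A\Delta$. Then
\[
W=[\,u,\ Cu,\ \dots,\ C^{d-1}u\,]\quad\text{and}\quad
W'=[\,u,\ C^\tr u,\ \dots,\ (C^\tr)^{d-1}u\,]
\]
are invertible.

\item[(c)] \cite{BA80,Mor80,Kal94}, \cite[Chapter~5]{Pan01} Let $Y$ be the lower
shift matrix. A \emph{generator} of length $\alpha$ for an $N\times N$ matrix $H$
is a pair of $N\times\alpha$ matrices $P,Q$ with $H-YHY^\tr=PQ^\tr$. Given a
generator, $H$ and $H^\tr$ can be applied to a vector in $\Ot(\alpha N)$
operations. A generator of length $O(\alpha)$ for the product of two such
matrices can be computed in $\Ot(\alpha^2N)$ operations. The same holds for
$H^{-1}$ if all leading principal minors of $H$ are nonzero.
\end{enumerate}

The inversion in (c) recurses on the leading half of the matrix and on its Schur
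complement. Each level of the recursion holds $O(1)$ generators, and works on
them by polynomial products, performed one at a time, and by Gaussian elimination
on matrices with $O(\alpha)$ columns. Its working space is therefore
$\Ot(\alpha N)$. It either returns the correct inverse or stops at a zero pivot.

\begin{proof}[Proof of Proposition~\ref{prop:solver}]
Choose $U$ and $L$ as in (a), choose the $d$ values in $\Delta$ at random from
$\Fbb$, and put $C=\Delta UML\Delta$. Both $C$ and $C^\tr$ can be applied to a
vector in $\Ot(N)$ time. The determinants of $W$ and $W'$ have degree $O(N^2)$ in
the entries of $\Delta$. By (a), (b) and the Schwartz--Zippel lemma, the matrix
\[
H=(W')^\tr CW=\bigl(u^\tr C^{\,i+j+1}u\bigr)_{0\le i,j<d}
\]
is invertible with probability $1-O(1/N)$. In that case
\begin{equation}\label{eq:inverse}
M^{-1}=L\Delta\,W H^{-1}(W')^\tr\,\Delta U .
\end{equation}

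The $2d-1$ distinct blocks of $H$ are computed with $O(ds)=O(N)$ products of $C$
with a vector, which takes $\Ot(N^2)$ time. We keep only these blocks and the
current matrix $C^ku$, that is, $O(Ns)$ field elements. After a fixed permutation
of its rows and another of its columns, $H$ is an $s\times s$ array of
$d\times d$ Toeplitz matrices. In this form $H-YHY^\tr$ is supported on $s$ rows
and $s$ columns, which gives a generator of length $2s$. Precondition this matrix
by (a) and invert it by (c). This takes $\Ot(Ns^2)=\Ot(N^2)$ time and $\Ot(Ns)$
space. If a zero pivot occurs, start again with new random choices; the expected
number of attempts is $O(1)$. Otherwise $H$ is invertible, hence so are $W$, $W'$
and $C$, and~\eqref{eq:inverse} holds.

We store $M$, the random parameters, and the generator of the inverse. We do not
store $W$ or $W'$. A product of $(W')^\tr$ with a vector takes $O(d)$ products
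with $C$, and so does a product with $W$, by Horner's rule. Hence
\eqref{eq:inverse} is applied to a vector in $\Ot(Nd+Ns)=\Ot(N^2/s)$ time. Its
transpose is applied in the same way, with $C^\tr$ in place of $C$.
\end{proof}

\end{document}
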